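\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\bZ{{\mathbb Z}}
\def\bQ{{\mathbb Q}}
\def\bF{{\mathbb F}}
\def\bI{{\mathbb I}}
\def\bT{{\mathbb T}}
\def\cO{{\mathcal O}}
\def\cL{{\mathcal L}}
\def\cH{{\mathcal H}}
\def\cA{{\mathcal A}}
\def\cM{{\mathcal M}}
\def\fP{{\mathfrak P}}
\def\ra{\rightarrow}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Mordell--Weil groups along Igusa towers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G05, 11G10, 11R23, 11F33}

\begin{abstract}
We prove that the Mordell--Weil group of the universal elliptic curve over the Igusa tower, in characteristic $p\geq 5$, is finitely generated. This is the analogue of Mazur's conjecture for the tower which Mazur and Wiles studied as a counterpart of the cyclotomic tower. We also bound the rank of any ordinary abelian variety over a global function field, with no place of potentially toric reduction, along the tower cut out by the determinant of its $p$-adic Tate module. These towers ramify at all the non-ordinary places, where the usual control theorems do not apply.
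\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Mazur \cite{Mazur} conjectured that an abelian variety over a number field has a finitely generated Mordell--Weil group over the cyclotomic $\bZ_p$-extension. For elliptic curves over $\bQ$ this is a theorem of Kato \cite{Kato} and Rohrlich \cite{Rohrlich}, whether or not $p$ is an ordinary prime. Up to a finite extension, the cyclotomic tower is the field cut out by the determinant of the $p$-adic Tate module. In this form the problem makes sense over a global function field $K$. If $p$ is not the characteristic then the tower is a constant field extension, and the rank is bounded by the Lang--N\'eron theorem. This paper concerns the case when $p$ {\it is} the characteristic.

Let $A/K$ be an ordinary abelian variety of dimension $g\geq 1$, so that
$$T_pA:=\varprojlim A[p^m](\overline K)$$
is free of rank $g$ over $\bZ_p$. Let $\rho:G_K\ra \bZ_p^{\times}$ be its determinant. We call the separable extension $K_{\rho}$ of $K$ cut out by $\rho$ the {\it Igusa tower} of $A$.

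The basic example is the universal elliptic curve $E$ over $K=\bF_p(X_1(N))$, where $N\geq 5$ is prime to $p$. Here $K_{\rho}$ is the union of the function fields of the Igusa curves of level $p^n$ \cite{Igusa,KM}. Mazur and Wiles \cite{MW} studied the class groups in this tower by analogy with those of the fields $\bQ(\mu_{p^n})$. Ulmer \cite{U90,U90b,U96} expressed the $L$-function of $E$ over each layer in terms of modular forms of weight $3$, and showed that it can vanish at the central point. (Over complex modular curves the rank is always zero \cite{Shioda}.) The degree of the $L$-function bounds the rank over the $n$-th layer by $O(p^{2n})$.

The general question of finite generation in towers of function fields is raised in \cite{Ellenberg}, Question 1. For abelian towers with fixed branch locus in characteristic zero it was recently answered by Dolce and Tropeano \cite{DT}. In characteristic $p$ the rank can be unbounded in such towers \cite{U02}. The Iwasawa theory of abelian varieties in characteristic $p$ \cite{OT,Tan10,Tan14,LLTT,TTT} controls Selmer groups in extensions that ramify only at places of ordinary reduction. There is a reason for this restriction: Tan showed that if the extension ramifies at a good place of $p$-rank zero then the dual Selmer group is not even finitely generated over the Iwasawa algebra; cf. \cite{Tan14}, \S 1.2. The Igusa tower of $E$ ramifies exactly at the supersingular points. As far as we know, boundedness of the rank in this tower was not known for any $p\geq 5$ and any $N$.

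\subsection{Aim of the paper}
We bound the rank along Igusa towers in two situations, by two different methods:

1) for ordinary abelian varieties with no place of potentially toric reduction, by a descent which takes advantage of the wild ramification;

2) for the universal elliptic curve, where the cusps obstruct this descent, by counting the zeros of an analytic function on weight space.

\subsection{The theory for abelian varieties}
We say that $A$ has {\it potentially toric reduction} at a place if, after a finite extension, the identity component of the special fiber of its N\'eron model is a torus. In the next two theorems $p$ is any prime.

\begin{theorem}
\label{teo1}
Let $A$ be an ordinary abelian variety over a global function field $K$ of characteristic $p$, with no place of potentially toric reduction. Then $A(K_{\rho})$ has finite rank.
\end{theorem}

This covers, for instance, the universal abelian surfaces over the Igusa towers of Shimura curves over $\bQ$. If the tower is allowed to move then no condition on the reduction is needed:

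\begin{theorem}
\label{teo2}
Let $A$ be any ordinary abelian variety over a global function field $K$ of characteristic $p$. Then $A$ has finite rank over all but finitely many of the $\bZ_p$-extensions of $K$ contained in $\overline{\bF}_pK_{\rho}$.
\end{theorem}

The idea is the following. Let $P$ be a point over the $n$-th layer and let $\sigma$ generate the Galois group of that layer over the preceding one. In characteristic $p$ the ramification grows so fast that $\sigma P-P$ tends to the origin, uniformly in $P$, at every ramified place. So the \'etale Kummer class of $\sigma P-P$ is locally trivial there. Such classes are governed by a torsion Iwasawa module, although the Selmer group is not.

\subsection{The theory for modular curves}
Let $p\geq 5$, let $N\geq 5$ be prime to $p$, and consider the condition:
\begin{equation}
\label{nocm}
\text{$p$ splits in no imaginary quadratic field of discriminant dividing $N$.}
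\end{equation}

\begin{theorem}
\label{teo3}
Let $E$ be the universal elliptic curve over $K=\bF_p(X_1(N))$.

1) For every power $q$ of $p$ the group $E(\bF_qK_{\rho})$ is finitely generated.

2) If (\ref{nocm}) holds then $E(\overline{\bF}_pK_{\rho})$ is finitely generated.
\end{theorem}

Condition (\ref{nocm}) holds for $N=5$ and $N=13$. So, for every $p\geq 5$, the elliptic surfaces over the classical Igusa curves of level $p^n$ (with no tame level) have bounded Mordell--Weil rank over $\overline{\bF}_p$.

For a character $\chi$ mod $p^n$ let $S_3(Np^n,\chi)$ be the space of cusp forms of weight $3$ on $\Gamma_1(Np^n)$ on which $(\bZ/p^n\bZ)^{\times}$ acts through $\chi$. Theorem \ref{teo3} follows from the next result, which plays the role of Rohrlich's non-vanishing theorem.

\begin{theorem}
\label{teo4}
\

1) Let $\xi$ be a root of unity. For all large $n$ and all primitive $\chi$ mod $p^n$, the number $p\xi$ is not an eigenvalue of $U_p$ on $S_3(Np^n,\chi)$.

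2) If (\ref{nocm}) holds then, for all large $n$ and all primitive $\chi$ mod $p^n$, no eigenvalue of $p^{-1}U_p$ on $S_3(Np^n,\chi)$ is a root of unity.
\end{theorem}

We compare the forms of slope one with ordinary families modulo $p^{n-2}$. The difficulty comes from the Eisenstein families. They produce cusp forms of weight $3$ for which $a_p/p$ really does tend to a root of unity as $n\ra\infty$, so a congruence alone cannot finish the proof. Instead we view $U_p$ as a function of the weight on an annulus and count the zeros of $\det(U_p-p\xi)$ there. The critical Eisenstein series of weight $2$ account for all of them, and none is left for weight $3$.

\subsection{Variants}
Three cases are not settled here. We do not treat abelian varieties which are not ordinary over $K$. We do not remove the hypothesis on the reduction in Theorem \ref{teo1}, except for modular curves; so for a general elliptic curve we only have Theorem \ref{teo2}. Finally, we do not know whether (\ref{nocm}) is needed in Theorem \ref{teo3}.

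\subsection{Plan of the paper}
Section 2 contains a boundedness criterion for arbitrary $\bZ_p$-extensions, Theorem \ref{criterion}, from which we deduce Theorems \ref{teo1} and \ref{teo2}. Section 3 is independent of section 2. Its main result is Theorem \ref{congruence}, which implies Theorems \ref{teo3} and \ref{teo4}. That section uses the halo theorem for the eigencurve, which we quote from the preprint \cite{DY}.

\section{The theory for abelian varieties}

\subsection{Review of concepts and terminology}
Throughout the paper $\val$ is the valuation on $\overline{\bQ}_p$ with $\val(p)=1$. We often use the following consequence of Weierstrass preparation. If $h$ is a non-zero power series in one variable over the integers of a finite extension of $\bQ_p$, then $\val h(x)$ stays bounded as $\val(x)\ra 0$; it tends to $0$ if $h$ is not divisible by the uniformizer.

Let $K$ be the function field of a smooth projective geometrically connected curve $C/\bF_q$. Let $A/K$ be ordinary of dimension $g$, with dual $A^{\vee}$, and set $T=T_pA$ and $T'=T_pA^{\vee}$. Assume $A$ is semistable. We call a place {\it ordinary} if the abelian part of the special fiber is ordinary (possibly zero). All but finitely many places are ordinary.

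\subsubsection{Frobenius and Verschiebung}
As in \cite{U91,Voloch} we factor multiplication by $p^m$ as
$$A\stackrel{F^m}{\longrightarrow}A^{(m)}\stackrel{V^m}{\longrightarrow}A.$$
Let $Y\subset C$ be an affine open set over which $A$ has good ordinary reduction. Over $Y$ the kernel of $V^m$ is the \'etale group scheme $T/p^m$, and the kernel $A[F^m]$ of $F^m$ is the Cartier dual of $T'/p^m$. Let $L/K$ be a finite Galois extension unramified over $Y$ and let $Y_L\ra Y$ be the corresponding cover. The Kummer sequences give $\Gal(L/K)$-equivariant injections
\begin{equation}
\label{kummer}
\begin{array}{rcl}
\partial:A(L)/V^mA^{(m)}(L) & \ra & H^1(Y_L,T/p^m),\\[2pt]
\partial':A^{(m)}(L)/F^mA(L) & \ra & H^1_{fl}(Y_L,A[F^m]).
\end{array}
\end{equation}
By Artin--Mazur--Milne duality \cite{DH} there is a perfect $\Gal(L/K)$-invariant pairing
\begin{equation}
\label{duality}
H^1_{fl}(Y_L,A[F^m])\times H^2_c(Y_L,T'/p^m)\ra \bQ/\bZ.
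\end{equation}

\subsubsection{The elements $\Theta$}
The following construction is familiar from geometric Iwasawa theory \cite{MW,Crew}. Set $\overline Y=Y\otimes\overline{\bF}_q$ and let $\Fr$ be the geometric Frobenius. Let $R$ be a complete Noetherian local $\bZ_p$-algebra with finite residue field and let $\cL$ be a continuous representation of $\pi_1(Y)$ on a finite free $R$-module.

Let $B$ be an $R$-module of finite length. The group $H^i_c(\overline Y,\cL\otimes B)$ is finite. It vanishes for $i=0$ because $Y$ is affine, and for $i\geq 2$ because a proper curve over $\overline{\bF}_p$ has $p$-cohomological dimension at most $1$. So $B\mapsto H^1_c(\overline Y,\cL\otimes B)$ is an exact functor, and hence has the form $B\mapsto D\otimes_RB$ for a finite free $R$-module $D$. Set
$$\Theta(\cL):=\det(1-\Fr\,|\,D)\in R.$$
This element commutes with continuous local base change $R\ra R'$. If $R$ is flat over $\bZ_p$ it depends only on $\cL[1/p]$.

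\begin{lemma}
\label{theta}
\

1) $\Theta(\cL)$ annihilates $H^1_c(Y,\cL\otimes B)$ and $H^2_c(Y,\cL\otimes B)$ for every $B$.

2) If $R=\bZ_p$ then the Euler product $L(Y,\cL,s)\in\bZ_p[[s]]$ converges on the closed unit disc, and its value at $s=1$ is $\Theta(\cL)$ times a unit.
\end{lemma}

{\it Proof}. The two groups in assertion 1 are the kernel and the cokernel of $1-\Fr$ on $D\otimes B$; now use the adjugate matrix. Assertion 2 follows from the theorem of Emerton and Kisin \cite{EK}, which in our case says that $L(Y,\cL,s)/\det(1-s\Fr\,|\,D)$ is an invertible analytic function on the closed unit disc. \qed

\subsection{The axiomatic theory}
Let $K_{\infty}/K$ be a $\bZ_p$-extension with group $\Gamma$ and layers $K_n$. Set $\Lambda=\bZ_p[[\Gamma]]$, with its tautological Galois action, and let $\iota$ be the involution of $\Lambda$ which inverts the elements of $\Gamma$. Let $\sigma_n$ be a generator of $\Gal(K_n/K_{n-1})$.

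\begin{definition}
\label{adm}
We say that $K_{\infty}$ is {\it admissible} for $A$ if there is an affine open set $Y$ of good ordinary reduction, over which $K_{\infty}$ is unramified, and a partition $C\setminus Y=S\sqcup Z$ such that:

1) every place of $S$ ramifies in $K_{\infty}$;

2) every $v\in Z$ is ordinary, unramified in $K_{\infty}$, and has Frobenius $\gamma_v\neq 1$ in $\Gamma$;

3) the element $\Theta:=\Theta(T\otimes\Lambda)\in\Lambda$ is non-zero.
\end{definition}

Nothing beyond semistability is assumed about the reduction at $S$.

\begin{theorem}
\label{criterion}
If $K_{\infty}$ is admissible for $A$ then the rank of $A(K_n)$ is bounded.
\end{theorem}

We first prove three local lemmas. The first is a quantitative form, special to characteristic $p$, of deep ramification in the sense of \cite{CG}.

\begin{lemma}
\label{breaks}
Let $v\in S$. There are real numbers $c_n\ra\infty$ such that, for every place $v'|v$ of $K_n$ and every integer $x$ of $K_{n,v'}$, we have
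$$\ord_v(\sigma_nx-x)\geq c_n.$$
Here $\ord_v$ is normalized on $K_v$ and $n$ is so large that $\sigma_n$ lies in the inertia group.
\end{lemma}

{\it Proof}. Let $I\simeq\bZ_p$ be the inertia group of $v$ in $\Gamma$ and let $U^{(u)}$ be the higher unit groups of $K_v$. By local class field theory the $j$-th upper ramification break $u_j$ is the largest $u$ such that the image of $U^{(u)}$ in $I$ contains $p^{j-1}I$. We have $u_1\geq 1$. Since $K_v$ has characteristic $p$ we have $(U^{(u)})^p\subset U^{(pu)}$, hence $u_{j+1}\geq pu_j$.

Let $p^j$ be the ramification index of $v'$, and assume $j\geq 2$. Then $\sigma_n$ lies in the last non-trivial ramification group. By Herbrand's formula the lower index of this group is at least
$$p^{j-1}(u_j-u_{j-1})\geq p^{2j-3}.$$
So we may take $c_n=p^{j-3}$. \qed

\begin{lemma}
\label{atS}
For every $m$ there is an $n_0(m)$ such that, for all $n\geq n_0(m)$ and all $P\in A(K_n)$, the class $\partial(\sigma_nP-P)$ is trivial at every place above $S$.
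\end{lemma}

{\it Proof}. Fix $v\in S$ and a projective embedding of $A$, and give $A(\overline{K}_v)$ the chordal metric. Represent $P$ by integral coordinates, one of which equals $1$. By Lemma \ref{breaks} the distance from $P$ to $\sigma_nP$ tends to $0$ as $n\ra\infty$, uniformly in $P$ and in the place above $v$. Morphisms of projective varieties are Lipschitz for chordal metrics. Applying this to subtraction we see that $\sigma_nP-P$ tends uniformly to the origin.

Since $V^m$ is \'etale it has an analytic inverse near the origin, given by power series with coefficients in $K_v$. Hence there is an $\epsilon_m>0$ such that, for {\it every} finite extension $L/K_v$, each point of $A(L)$ within distance $\epsilon_m$ of the origin lies in $V^mA^{(m)}(L)$. The Lemma follows. \qed

\begin{lemma}
\label{atZ}
There is a non-zero $\beta\in\Lambda$ such that, for all $m,n$ and all $P\in A(K_n)$, the class $\beta\,\partial P$ is trivial at every place above $Z$.
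\end{lemma}

{\it Proof}. It is enough to treat one $v\in Z$. Let $c$ be the order of the geometric component group of the N\'eron model at $v$. Since $K_n/K$ is unramified at $v$, the point $cP$ lies in the identity component at every $v'|v$. This identity component is semi-abelian with ordinary fibers, so its Verschiebung is \'etale and surjective. It is therefore surjective on points over the strict henselization, and $\partial(cP)$ is unramified at $v'$.

Let $\phi$ be a lift of Frobenius to a decomposition group at $v$ in $G_K$, and let $P_v$ be its characteristic polynomial on $T$. The unramified classes at $v'$ form a quotient of the inertia invariants of $T/p^m$, on which $\gamma_v$ acts through $\phi$. So they are killed by $P_v(\gamma_v)$. This element is non-zero, because $\gamma_v\neq 1$ is transcendental over $\bQ_p$. Take $\beta=cP_v(\gamma_v)$. \qed

\medskip

{\it Proof of Theorem \ref{criterion}}. Set $Y_n=Y_{K_n}$ and $M_n=A(K_n)\otimes\bZ_p$. We extend the maps (\ref{kummer}) by $\bZ_p$-linearity. Since $A$ and $A^{\vee}$ are isogenous we have $\Theta(T'\otimes\Lambda)=\Theta$. By Shapiro's lemma and Lemma \ref{theta} the $\iota$-invariant element $\Xi:=\Theta\cdot\iota(\Theta)$ kills
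$$H^1_c(Y_n,T/p^m)\quad\text{and}\quad H^2_c(Y_n,T'/p^m)$$
for all $m,n$. By (\ref{duality}) it also kills $H^1_{fl}(Y_n,A[F^m])$.

Let $n\geq n_0(m)$ and $P\in M_n$, and set $Q=\beta(\sigma_n-1)P$. By Lemmas \ref{atS} and \ref{atZ} the class $\partial Q$ is trivial at all places outside $Y_n$. So it comes from $H^1_c(Y_n,T/p^m)$, and $\Xi\,\partial Q=0$. Thus
$$\Xi Q=V^mQ',\qquad Q'\in A^{(m)}(K_n)\otimes\bZ_p.$$
Since $\Xi\,\partial'Q'=0$ we have $\Xi Q'\in F^mM_n$. Applying $V^m$ we get
\begin{equation}
\label{divisible}
\beta\,\Xi^2(\sigma_n-1)M_n\subset p^mM_n\qquad\text{for}\ n\geq n_0(m).
\end{equation}

Assume the rank of $A(K_n)$ exceeds that of $A(K_{n-1})$ for infinitely many $n$. For such an $n$ let $\chi_n$ be a faithful character of $\Gal(K_n/K)$. Then $M_n$ has a quotient isomorphic to $\bZ_p[\mu_{p^n}]$, with $\Gamma$ acting through $\chi_n$. By (\ref{divisible}),
$$\val\chi_n(\beta\,\Xi^2)+\frac{1}{p-1}\geq m\qquad\text{if}\ n\geq n_0(m).$$
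But $\beta\,\Xi^2$ is a fixed non-zero element of $\Lambda$, so the left hand side stays bounded as $n\ra\infty$. For large $m$ this is a contradiction. \qed

\subsection{Application to Igusa towers}
Theorems \ref{teo1} and \ref{teo2} may be proved after a finite separable extension of $K$; note that distinct $\bZ_p$-extensions remain distinct after such a base change. So we assume that $A$ is semistable and that $\rho$ takes values in $1+2p\bZ_p$. Let $S$ be the set of non-ordinary places. Let $Z$ consist of the bad places outside $S$ together with one good ordinary place, and set $Y=C\setminus(S\cup Z)$.

\subsubsection{Local monodromy}
The next Lemma extends a theorem of Igusa \cite{Igusa} and is presumably known; cf. \cite{Chai} for results of this kind.

\begin{lemma}
\label{igusa}
The character $\rho$ is ramified exactly at $S$. If $v\notin S$ and the reduction at $v$ is not toric then the value of $\rho$ on the Frobenius at $v$ has infinite order.
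\end{lemma}

{\it Proof}. Let $B/\cO_v$ be the abelian part of the Raynaud extension of $A$, and let $b$ be its relative dimension. Its generic fiber is ordinary. The local Galois module $T$ is an extension of $X\otimes\bZ_p$ by $T_pB$, where $X$ is a lattice with finite unramified action. So, locally, $\rho=\det T_pB$ up to an unramified character of order at most $2$.

If $v$ is ordinary then $T_pB$ is unramified. The determinant of Frobenius on it is a product of $b$ Weil numbers of weight $1$, and so has infinite order if $b>0$.

Conversely, assume $\rho$ is unramified at $v$. Pass to the completed strict henselization $\overline{\bF}_p[[t]]$, over which $\det T_pB$ is trivial. The determinant of the unit root part of the Dieudonn\'e crystal ${\mathbb D}(B)$ gives, over the fraction field, a non-zero morphism from the trivial $F$-crystal to $\bigwedge^b{\mathbb D}(B)$. By \cite{dJ}, Theorem 1.1, restriction of non-degenerate $F$-crystals to the fraction field is fully faithful. So this morphism extends over $\overline{\bF}_p[[t]]$. Being horizontal, it is non-zero at $t=0$. Hence $\bigwedge^b{\mathbb D}(B)$ has a slope $0$ at the closed point, and $v$ is ordinary. \qed

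\medskip

In particular $K_{\rho}/K$ is a $\bZ_p$-extension.

\subsubsection{Non-vanishing of $\Theta$}
\

{\it Proof of Theorem \ref{teo1}}. By Lemma \ref{igusa} conditions 1 and 2 of Definition \ref{adm} hold for $K_{\rho}$. For condition 3 it is enough to show that $\Theta(\cL)\neq 0$, where $\cL=T\otimes\rho^{-2}$. Let $U$ be the dual of $T$. Then
$$\cL={\textstyle\bigwedge^{g-1}U\otimes\bigwedge^gU}.$$
Fix a prime $\ell\neq p$, let $H$ be the dual of $V_{\ell}A$, and set
$$\cH={\textstyle\bigwedge^{g-1}H\otimes\bigwedge^gH}.$$
This sheaf is pure of weight $2g-1$ on $Y$ and its Euler factors have coefficients in $\bZ$. At a closed point of $Y$ of degree $d$ the Frobenius eigenvalues on $H$ are those on $U$, together with $g$ further eigenvalues divisible by $q^d$. Similarly, the eigenvalues on $\cH$ are those on $\cL$ together with eigenvalues divisible by $q^d$. Hence
$$L(Y,\cH,s)=L(Y,\cL,s)\,h(qs),\qquad h\in 1+s\bZ_p[[s]].$$

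Assume $\Theta(\cL)=0$. By Lemma \ref{theta} the rational function $L(Y,\cH,s)\in\bQ(s)$ vanishes at $s=1$. So $1$ is an eigenvalue of $\Fr$ on $H^1_c(\overline Y,\cH)$. Let $j:\overline Y\ra\overline C$ be the inclusion and consider the exact sequence
$$\bigoplus_{x\in\overline C\setminus\overline Y}\cH^{I_x}\ra H^1_c(\overline Y,\cH)\ra H^1(\overline C,j_*\cH).$$
The last term is pure of weight $2g$ by \cite{Deligne}. At a place of toric rank $t$ the eigenvalues of a lift of Frobenius on $H$ have weights $0,1,2$, and weight $0$ occurs exactly $t$ times. By hypothesis $t<g$. So all the weights on $\bigwedge^gH$, and hence on $\cH$, are positive. Thus $1$ is an eigenvalue on neither of the outer terms, a contradiction. We conclude by Theorem \ref{criterion}. \qed

\medskip

{\it Proof of Theorem \ref{teo2}}. The extensions in question lie in the compositum $\tilde K$ of $K_{\rho}$ and the constant $\bZ_p$-extension $K^c$. If $S$ is empty then $K_{\rho}=K^c$, by the finiteness of the class number, and there is nothing to prove. Otherwise $\tilde\Gamma=\Gal(\tilde K/K)\simeq\bZ_p^2$, and the inertia group of each $v\in S$ is open in $\Gal(\tilde K/K^c)$. So every $\bZ_p$-extension in $\tilde K$ other than $K^c$ ramifies at all of $S$.

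Let $\tilde\Lambda=\bZ_p[[\tilde\Gamma]]$. Specialize $\Theta(T\otimes\tilde\Lambda)$ at the character of $\Gal(K^c/K)$ which sends $\Fr$ to $u\in 1+p\bZ_p$. We get $\det(1-u\Fr\,|\,H^1_c(\overline Y,T))$, which is non-zero for all but finitely many $u$. Also the Frobenius $\gamma_v\in\tilde\Gamma$ of each $v\in Z$ is non-trivial. Hence
$$\Theta(T\otimes\tilde\Lambda)\prod_{v\in Z}(\gamma_v-1)\neq 0.$$
The $\bZ_p$-quotients of $\tilde\Gamma$ define pairwise distinct height one primes of $\tilde\Lambda$, and only finitely many of these contain the above element. So all but finitely many of the $\bZ_p$-extensions in $\tilde K$ are admissible. \qed

\section{The theory for modular curves}

\subsection{Review of concepts and terminology}
From now on $p\geq 5$ and $N\geq 5$ is prime to $p$. Fix an embedding of $\overline{\bQ}$ into $\overline{\bQ}_p$. Let $\cO$ be the ring of integers of a finite extension of $\bQ_p$ containing the values of all Dirichlet characters mod $N$, and let $\varpi$ be a uniformizer.

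\subsubsection{Weights and Hecke operators}
A weight is a continuous character $\kappa$ of $\bZ_p^{\times}$. We view it also as a character of $G_{\bQ}$, through the cyclotomic character $\varepsilon$. We write $(k,\chi)$ for the weight $z\mapsto z^{k-2}\chi(z)$ of forms of weight $k$ and character $\chi$ at $p$. Set $\gamma=\exp(p)$. Weight space is a union of $p-1$ open discs with coordinate $w=\kappa(\gamma)-1$. We work on one disc at a time and set $\Lambda=\cO[[w]]$.

For $n\geq 2$ set
$$e=(p-1)p^{n-2},\qquad \Phi(w)=\frac{(1+w)^{p^{n-1}}-1}{(1+w)^{p^{n-2}}-1}.$$
Then $\Phi$ is an Eisenstein polynomial of degree $e$. Its roots $w_0=\zeta-1$ are the weights $(2,\chi)$ of our disc with $\chi$ primitive mod $p^n$. The weights $(3,\chi)$ of our disc with $\chi$ primitive mod $p^n$ are the points $w_1=\gamma\zeta-1$. We have
\begin{equation}
\label{valphi}
\val(w_0)=\val(w_1)=\frac1e,\qquad \val\Phi(w_1)=n-\frac{1}{p-1}.
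\end{equation}

Let $M^{\dagger}_{\kappa}$ be the space of overconvergent forms of weight $\kappa$ and tame level $\Gamma_1(N)$. The $p$-adic Hecke algebra $\bT$ of this tame level, formed with the operators away from $Np$, acts on these spaces and on their finite slope families. It embeds into the product of its classical specializations. It carries a continuous two-dimensional pseudocharacter $\tr:G_{\bQ}\ra\bT$ sending the arithmetic Frobenius at $\ell\nmid Np$ to $T_{\ell}$. Cf. \cite{CM,Buzzard}.

\subsubsection{The halo theorem}
The following was proved for definite quaternion algebras by Liu, Wan and Xiao \cite{LWX}, and for modular curves by Diao and Yao \cite{DY}, Theorem 1.2.

\begin{theorem}
\label{halo}
There is an $r_0>0$ such that the part of the eigencurve over the annulus $0<\val(w)<r_0$ is a disjoint union of pieces ${\mathcal X}_1,{\mathcal X}_2,\dots$, each finite and flat over the annulus. There are rational numbers $\alpha_i\ra\infty$ such that $\val(a_p)=\alpha_i\val(w)$ on ${\mathcal X}_i$.
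\end{theorem}

Assume $2/e<r_0$. Restrict the sheaf of finite slope forms to the union of the ${\mathcal X}_i$ with $\alpha_i=e$, and push it forward to the annulus. We obtain a vector bundle $\cM$, depending on $n$, with an action of $\bT$ and $U_p$. Its fiber $\cM_w$ is the part of $M^{\dagger}_{\kappa}$ on which $U_p$ has slope $e\val(w)$. On the circle $\val(w)=1/e$ this is the part of slope one.

\subsubsection{Ordinary families}
\label{hida}
We refer to \cite{Hida86,Wiles,CM}. The module ${\bf M}$ of ordinary $\Lambda$-adic forms is finite and free, and its fiber at any weight is the space of ordinary overconvergent forms. The submodule ${\bf S}$ of cusp forms is saturated, and specializes to the ordinary cusp forms at classical weights $k\geq 2$.

The systems of eigenvalues on ${\bf M}/{\bf S}$ have the form
$$\tr=\psi+\psi'\kappa\varepsilon,\qquad U_p=\psi(p),$$
where $\psi,\psi'$ are Dirichlet characters mod $N$. The operator $U_p$ has finite order on ${\bf M}/{\bf S}$, as one sees on Eisenstein series at classical weights.

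A system of eigenvalues on ${\bf S}$ is called a {\it cuspidal family}. It takes values in the normalization $\bI$ of $\Lambda$ in a finite extension of its fraction field. Its pseudocharacter is the trace of an absolutely irreducible representation of $G_{\bQ}$, unramified outside $Np$, which acts continuously on a finitely generated $\bI$-lattice. The determinant is $\kappa\varepsilon$ times a character of finite order, and the restriction to a decomposition group at $p$ has an unramified quotient of rank one.

We shall also need the following theorem of Hida \cite{Hida11}. {\it If the degree of $a_p$ over $\bQ(\mu_{p^{\infty}})$ is bounded on an infinite set of weight $2$ members of a cuspidal family, then the family has complex multiplication.} In that case $p$ splits in the imaginary quadratic field concerned, and the discriminant of this field divides $N$.

\subsubsection{The operator $\theta$}
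\label{coleman}
We refer to \cite{Coleman}; cf. also \cite{BP}, \S 3. Let $\chi$ be primitive mod $p^n$. The operator $\theta=q\,d/dq$ is an injection
$$\theta:M^{\dagger}_{(0,\chi)}\ra M^{\dagger}_{(2,\chi)},\qquad U_p\theta=p\,\theta U_p,\quad T_{\ell}\theta=\ell\,\theta T_{\ell}.$$
Its cokernel is the $\chi$-part of the first rigid cohomology of the Igusa curve with the cusps and supersingular points removed. This is an extension of a space of residues at the cusps, which has slope zero, by the $\chi$-part $H_{\chi}$ of the cohomology of the complete curve. The slope zero part of $H_{\chi}$ is the space of ordinary cusp forms, and $H_{\chi}$ is Poincar\'e dual to $H_{\chi^{-1}}$. So the systems of eigenvalues on the slope one part of the cokernel are, with multiplicity,
$$T_{\ell}\mapsto a_{\ell}/\eta(\ell),\qquad U_p\mapsto p/a_p.$$
Here $(a_{\ell},a_p)$ runs over the systems on ordinary cusp forms of weight $(2,\chi^{-1})$, and $\eta$ is the full nebentypus.

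\subsection{Forms of slope one}
The description of critical slope forms by means of $\theta$ and duality is used in \cite{LWX,BP} to compute dimensions. Congruences between forms of integral slope and ordinary forms, in level $Np$, go back to Ulmer \cite{U96b}. We need a version in which the precision grows with $n$.

\subsubsection{The list of eigenvalues}
We form a finite list of pairs $(\tau_i,u_i)$, where $\tau_i:G_{\bQ}\ra\bI$ and $u_i\in\bI^{\times}$, for a large enough $\bI$. Systems of eigenvalues $(\tr,a_p)$ are counted with multiplicity.

\smallskip

(a) Each system on ${\bf S}$, pulled back by $\kappa\mapsto\kappa z^{-2}$, contributes $(\varepsilon\tr,\,a_p)$.

(b) Each system on ${\bf S}$, pulled back by $\kappa\mapsto\kappa^{-1}$, contributes the pair consisting of $x\mapsto\varepsilon(x)\tr(x^{-1})$ and $a_p^{-1}$.

(c) Each system on ${\bf M}/{\bf S}$, pulled back by $\kappa\mapsto\kappa z^{-2}$, contributes
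$$(\varepsilon\tr,\,a_p)=(\psi\varepsilon+\psi'\kappa,\ \psi(p)).$$

This list does not depend on $n$. We divide it into {\it blocks}. The pairs of types (a) and (b) form the {\it cuspidal block}. For each $\psi$ the corresponding pairs of type (c) form an {\it Eisenstein block}. For a block $b$ set
$$Q_b(w,X)=\prod_{i\in b}(X-u_i)\in\Lambda[X],$$
and write $Q$ for the polynomial of the cuspidal block.

\begin{theorem}
\label{congruence}
Let $n$ be large, let $\chi$ be primitive mod $p^n$, and let $w_1$ be the weight $(3,\chi)$. If $\xi$ is a root of unity and $p\xi$ is an eigenvalue of $U_p$ on $S_3(Np^n,\chi)$ then
$$\val Q(w_1,\xi)\geq n-2.$$
The lower bound on $n$ does not depend on $\xi$ or $\chi$.
\end{theorem}

The point is that the Eisenstein blocks do not appear in the statement. The proof takes up the rest of this subsection.

\begin{lemma}
\label{fiber}
Let $w_0$ be a root of $\Phi$. The systems of eigenvalues of $(\tr,p^{-1}U_p)$ on $\cM_{w_0}$ are, with multiplicity, the specializations of the $(\tau_i,u_i)$ at a point of $\bI$ above $w_0$. Moreover $U_p$ is semisimple on any Hecke stable subspace of $\cM_{w_0}$ in which no system from the cuspidal block occurs.
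\end{lemma}

{\it Proof}. By sections \ref{hida} and \ref{coleman} the space $\cM_{w_0}$ has a filtration with three graded pieces. The first two are identified by $\theta$ with the fibers of ${\bf S}$ and ${\bf M}/{\bf S}$ in weight $(0,\chi)$. The third is the slope one part of the cokernel of $\theta$. They give the pairs of types (a), (c) and (b) respectively. A subspace as in the statement embeds into the second piece, on which $p^{-1}U_p$ has finite order. \qed

\subsubsection{Separating the blocks modulo $\varpi$}
Fix a height one prime $\fP$ of $\bI$ above $\varpi$. Its residue field $k$ is a local field of characteristic $p$. The next Lemma is an application of Ribet's method \cite{Ribet}; cf. \cite{Hida13} for this circle of ideas.

\begin{lemma}
\label{irred}
The pseudocharacter of a cuspidal family is not congruent modulo $\fP$ to a sum of two continuous characters $G_{\bQ}\ra k^{\times}$.
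\end{lemma}

{\it Proof}. Assume it is congruent to $\varphi_1+\varphi_2$. One of these characters, say $\varphi_1$, is unramified at $p$. It factors through $\prod_{\ell|N}\bZ_{\ell}^{\times}$, hence has finite order. So $\varphi:=\varphi_1/\varphi_2$ is $\kappa^{-1}$ times a character of finite order. Since $\kappa(\gamma)=1+w$, the character $\varphi$ has infinite order on the inertia group at $p$ and on the decomposition group at each $\ell\neq p$.

By \cite{Ribet}, Proposition 2.1, there is a stable $\bI_{\fP}$-lattice whose reduction is a non-split extension with subobject $\varphi_1$ and quotient $\varphi_2$. At $p$ this reduction has an unramified quotient, necessarily $\varphi_1$. So it splits at $p$.

Choose a cyclotomic field $F$ containing $\mu_p$ such that $\varphi$ is trivial over $F_{\infty}=F(\mu_{p^{\infty}})$. Since $\Gal(F_{\infty}/\bQ)$ is abelian and $\varphi\neq 1$, the class of the extension stays non-zero over $F_{\infty}$. It becomes a continuous homomorphism
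$$c:G_{F_{\infty}}\ra k,\qquad c(yxy^{-1})=\varphi(y)c(x)\quad(y\in G_{\bQ}).$$
A non-zero subgroup of $k$ which is stable under multiplication by an element of infinite order of $k^{\times}$ is infinite. So $c$ has infinite image. The image of an inertia group above $\ell\neq p$ is finite, because the pro-$p$ part of that group is procyclic. By the same remark this image is zero. Also $c$ is unramified above $p$.

Thus $F_{\infty}$ has an infinite unramified abelian extension of exponent $p$. This contradicts the vanishing of the $\mu$-invariant of $F$ \cite{FW}. \qed

\begin{lemma}
\label{operator}
There is a finite $\Lambda[1/p]$-linear combination $t$ of the operators $\tr(x)$, $x\in G_{\bQ}$, independent of $n$, with the following properties:

1) its eigenvalues on all the fibers of $\cM$ are integral;

2) its values $t_i$ at the $\tau_i$ lie in $\bI$, and $t_i\not\equiv t_j$ mod $\fP$ whenever $i$ and $j$ lie in different blocks.
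\end{lemma}

{\it Proof}. By Lemma \ref{irred} and Chebotarev's theorem, a cuspidal pair and an Eisenstein pair are distinguished modulo $\fP$ by some $T_{\ell}$.

To distinguish Eisenstein blocks we use the primes $\ell|N$. Let $I_{\ell}\subset D_{\ell}$ be inertia and decomposition groups and let $\phi\in D_{\ell}$ lift Frobenius. Classical forms of tame level $N$ have only finitely many inertial types at $\ell$. So there is an open subgroup $J\subset I_{\ell}$, normal in $D_{\ell}$, such that $\tr$ is constant on the cosets of $J$ in $D_{\ell}$. We may assume that all Dirichlet characters mod $N$ are trivial on $J$. For such a character $\psi_0$ set
$$t_{\ell,\psi_0}=\frac{1}{[I_{\ell}:J]}\sum_{x\in I_{\ell}/J}\psi_0(x)^{-1}\tr(\phi x).$$
Its value at a Galois representation is the trace of $\phi$ on the $\psi_0$-isotypic part, for $I_{\ell}$, of the semisimplified restriction to $D_{\ell}$. So this value is integral. At $\psi\varepsilon+\psi'\kappa$ it equals
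$$\delta\,\psi(\phi)\,\ell+\delta'\,\psi'(\phi)\,\kappa(\ell),$$
where $\delta,\delta'\in\{0,1\}$ and $\delta=1$ exactly when $\psi=\psi_0$ on $I_{\ell}$. Since $\kappa(\ell)$ is non-constant modulo $\varpi$, the reduction of this value determines $\delta$. A Dirichlet character is determined by its restrictions to the inertia groups. Hence pairs in different Eisenstein blocks are distinguished modulo $\fP$ by some $t_{\ell,\psi_0}$.

Since $\Lambda/\varpi$ is an infinite domain, a suitable $\Lambda$-linear combination of the $T_{\ell}$ and the $t_{\ell,\psi_0}$ makes all these distinctions at once. \qed

\subsubsection{Splitting $\cM$}

\begin{lemma}
\label{schwarz}
Let $h$ be an analytic function with $|h|\leq 1$ which vanishes at the roots of $\Phi$.

1) If $h$ is defined on the annulus $0<\val(w)<r_0$ then, on this annulus,
$$\val h(w)\geq\min(e\val(w),1)-\val(w)/r_0.$$

2) If $h$ is defined on the circle $\val(w)=1/e$ then $\val h(w_1)\geq n-2$.
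\end{lemma}

{\it Proof}. In both cases $h/\Phi$ is analytic. Let $\nu(r)$ be its Gauss valuation on the circle $\val(w)=r$. The Gauss valuation of $\Phi$ is $\min(er,1)$, so $\nu(r)\geq-\min(er,1)$.

In case 1 the function $\nu$ is concave on $(0,r_0)$. Comparing with its lower bounds near the two endpoints we get $\nu(r)\geq-r/r_0$, and the claim follows. In case 2 we have $\val h(w_1)\geq\val\Phi(w_1)-1$, and we use (\ref{valphi}). \qed

\medskip

Let $\cA$ be the closed annulus $1/(2e)\leq\val(w)\leq 2/e$.

\begin{proposition}
\label{split}
For large $n$ there is a Hecke stable decomposition
$$\cM|_{\cA}=\bigoplus_b\cM_b,$$
indexed by the blocks, with the following properties at every root $w_0$ of $\Phi$.

1) The characteristic polynomial of $p^{-1}U_p$ on the fiber of $\cM_b$ is $Q_b(w_0,X)$.

2) If $b$ is the Eisenstein block of $\psi$ then $U_p$ acts on this fiber as the scalar $p\psi(p)$.
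\end{proposition}

{\it Proof}. Set $f_b=\prod_{i\in b}(X-t_i)\in\Lambda[X]$ and $f_0=\prod_bf_b$. By Lemma \ref{operator} the resultant of $f_b$ and $f_0/f_b$ is not divisible by $\varpi$. So there is an $R\in\Lambda\setminus\varpi\Lambda$, independent of $n$, such that for every $b$ we can write
$$R=a_bf_b+c_bf_0/f_b,\qquad a_b,c_b\in\Lambda[X].$$
Set $\epsilon_b=c_bf_0/(Rf_b)$. Then
\begin{equation}
\label{idem}
\epsilon_b(1-\epsilon_b),\qquad\epsilon_b\epsilon_{b'}\ \ (b\neq b'),\qquad 1-\sum_b\epsilon_b
\end{equation}
all lie in $R^{-2}f_0\Lambda[X]$. For large $n$ we have $\val R\leq 1/16$ on $\cA$.

Let $f(w,X)$ be the characteristic polynomial of $t$ on $\cM$. The coefficients of $f-f_0$ are bounded by $1$ on the annulus $0<\val(w)<r_0$, and by Lemma \ref{fiber} they vanish at the roots of $\Phi$. By Lemma \ref{schwarz}, for large $n$ their values on $\cA$ have valuation at least
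$$\frac12-\frac{2}{er_0}\geq\frac14.$$

Let ${\mathcal Z}$ be the finite cover of $\cA$ defined by $f(w,X)=0$. On ${\mathcal Z}$ we have $|X|\leq 1$, hence $\val f_0\geq 1/4$. So the functions (\ref{idem}) have valuation at least $1/8$ on ${\mathcal Z}$. It follows that at each point of ${\mathcal Z}$ exactly one $\epsilon_b$ is congruent to $1$ modulo $p^{1/8}$, while the others are congruent to $0$. Thus ${\mathcal Z}$ is the disjoint union of the affinoid subdomains $|\epsilon_b|=1$.

By the Cayley--Hamilton theorem $\cM|_{\cA}$ is a module over the ring of ${\mathcal Z}$, with $X$ acting as $t$. This gives the decomposition. The fiber of $\cM_b$ at $w_0$ is the sum of the generalized eigenspaces of $t$ for the roots of $f_b(w_0,X)$. Since $R(w_0)\neq 0$, different blocks have disjoint sets of roots. Both assertions now follow from Lemma \ref{fiber}. \qed

\subsubsection{Counting zeros}

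\begin{proposition}
\label{count}
Let $b$ be the Eisenstein block of $\psi$ and let $n$ be large. The function
$$\Delta(w)=\det(U_p-p\psi(p)\,|\,\cM_b)$$
has no zeros on $\cA$ other than the roots of $\Phi$. In particular $\Delta(w_1)\neq 0$.
\end{proposition}

{\it Proof}. Let $c$ be the rank of $\cM_b$. All eigenvalues of $U_p$ on the fiber at $w$ have valuation $e\val(w)$. Hence
$$\val\Delta(w)=\begin{cases}ce\val(w) & \text{if}\ \val(w)<1/e,\\ c & \text{if}\ \val(w)>1/e.\end{cases}$$
So all zeros of $\Delta$ lie on the circle $\val(w)=1/e$. Their number, with multiplicity, is the change of slope of the Gauss valuation of $\Delta$ at $1/e$, which is $ce$.

By Proposition \ref{split} the endomorphism $U_p-p\psi(p)$ itself vanishes at each of the $e$ roots of $\Phi$. So $\Delta$ vanishes to order at least $c$ at each of them. This accounts for all $ce$ zeros. \qed

\medskip

{\it Proof of Theorem \ref{congruence}}. The eigenvalue $p\xi$ has slope one. So it occurs in the fiber at $w_1$ of some $\cM_b$. Let $P_b(w,X)$ be the characteristic polynomial of $p^{-1}U_p$ on $\cM_b$. Its coefficients are bounded by $1$ on the circle $\val(w)=1/e$, and they agree with those of $Q_b$ at the roots of $\Phi$. Since $P_b(w_1,\xi)=0$, Lemma \ref{schwarz} gives
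$$\val Q_b(w_1,\xi)\geq n-2.$$

It remains to exclude the case when $b$ is the Eisenstein block of some $\psi$. In that case $Q_b=(X-\psi(p))^c$, with $c$ independent of $n$. For large $n$ we get $\val(\xi-\psi(p))>1$. Both numbers are roots of unity, so $\xi=\psi(p)$. This contradicts Proposition \ref{count}. \qed

\subsection{Application to forms of weight $3$}
Let ${\mathfrak m}$ be the maximal ideal of the ring of integers of $\overline{\bQ}_p$. The next Lemma is a special case of results of Monsky \cite{Monsky} and Serban \cite{Serban}. We include the short proof.

\begin{lemma}
\label{monsky}
Let $G\in\cO[[x,y]]$ be non-zero. Assume there are distinct points $(\zeta_j,\xi_j)\in\mu_{p^{\infty}}^2$ with $\val G(\zeta_j-1,\xi_j-1)\ra\infty$. Then there are $\zeta,\xi\in\mu_{p^{\infty}}$ and $(a,b)\in\bZ_p^2\setminus p\bZ_p^2$ such that
$$G(\zeta s^a-1,\xi s^b-1)=0\qquad\text{for all}\ s\in 1+{\mathfrak m}.$$
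\end{lemma}

{\it Proof}. Write $(\zeta_j,\xi_j)=(\eta_j^{a_j},\eta_j^{b_j})$ with $\eta_j\in\mu_{p^{\infty}}$ and $(a_j,b_j)\in\bZ_p^2\setminus p\bZ_p^2$. After passing to a subsequence and applying an element of $GL_2(\bZ_p)$ to the formal torus, we may assume $(a_j,b_j)\ra(1,0)$. Then the order of $\zeta_j$ divided by the order of $\xi_j$ tends to infinity.

If $\xi_j$ takes some value $\xi$ infinitely often then $G(x,\xi-1)=0$, by Weierstrass preparation, and we are done. Otherwise both $\val(\xi_j-1)$ and $\val(\zeta_j-1)/\val(\xi_j-1)$ tend to $0$. After dividing by a power of $\varpi$ we may write
$$G=y^r(x^du+yG_1)+\varpi G_2,$$
with $u$ a unit. For large $j$ the valuation of $G(\zeta_j-1,\xi_j-1)$ is then
$$r\val(\xi_j-1)+d\val(\zeta_j-1).$$
This tends to $0$, a contradiction. \qed

\medskip

{\it Proof of Theorem \ref{teo4}}. Assume $p\xi_j$ is an eigenvalue of $U_p$ on $S_3(Np^{n_j},\chi_j)$, where $n_j\ra\infty$, the $\chi_j$ are primitive, and the $\xi_j$ are roots of unity. We may assume that the weights $w_{1,j}=\gamma\zeta_j-1$ are distinct and lie in one disc. By Theorem \ref{congruence},
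\begin{equation}
\label{limit}
\val Q(w_{1,j},\xi_j)\ra\infty.
\end{equation}

For assertion 1 all the $\xi_j$ are equal to $\xi$. By (\ref{limit}) and Weierstrass preparation $Q(w,\xi)$ vanishes identically. So $a_p=\xi^{\pm 1}$ on a whole cuspidal family. This is impossible: at a weight $(2,\chi)$ with $\chi\neq 1$ the eigenvalue $a_p$ has complex absolute value $\sqrt p$.

For assertion 2 note that the reductions of the $\xi_j$ are roots of the reduction of $Q(0,X)$. So we may assume $\xi_j\in\xi_0\mu_{p^{\infty}}$ for a fixed root of unity $\xi_0$, which we adjoin to $\cO$. Apply Lemma \ref{monsky} to
$$G(x,y)=Q\big(\gamma(1+x)-1,\ \xi_0(1+y)\big).$$
We get
\begin{equation}
\label{torus}
Q(\gamma\zeta s^a-1,\ \xi_0\xi s^b)=0\qquad\text{for all}\ s\in 1+{\mathfrak m}.
\end{equation}
Since $Q$ is a monic polynomial in $X$ we have $a\neq 0$.

Now $Q$ is the product of two polynomials in $\Lambda[X]$, coming from the pairs of types (a) and (b). One of these factors satisfies (\ref{torus}). Choose $s_0$ such that $\zeta s_0^a=\gamma$ in case (a), and $\zeta s_0^a=\gamma^{-1}$ in case (b). Let $s$ run over $s_0\mu_{p^{\infty}}$. By the definition of the two pullbacks, the corresponding weights for ${\bf S}$ run over infinitely many weights $(2,\chi)$. At each of them there is an ordinary cusp form with
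$$a_p^{\pm 1}\in\xi_0s_0^b\,\mu_{p^{\infty}}.$$
All these algebraic numbers $a_p$ generate the same finite extension of $\bQ(\mu_{p^{\infty}})$. Infinitely many of the forms lie in one cuspidal family. By Hida's theorem (section \ref{hida}) this family has complex multiplication, which contradicts (\ref{nocm}). \qed

\subsection{Application to the universal elliptic curve}
Let $K=\bF_p(X_1(N))$. Let $K_n$ now denote the field cut out by $\rho$ mod $p^n$, so that $\Gal(K_n/K)=(\bZ/p^n\bZ)^{\times}$. Let $I_n$ be the smooth projective curve with function field $K_n$. Fix $\ell\neq p$ and set
$$H_n=H^1(I_n\otimes\overline{\bF}_p,\ j_*R^1\pi_*\overline{\bQ}_{\ell}),$$
where $\pi$ is the universal elliptic curve and $j$ is the inclusion of the complement of the cusps.

We use the comparison with modular forms due to Ulmer \cite{U90b,U96}, which rests on the good reduction theorem of \cite{KM}, Chapter 14. {\it Every eigenvalue of $\Fr$ on the part of $H_n$ where $(\bZ/p^n\bZ)^{\times}$ acts through primitive characters is, up to a root of unity of order dividing $\#(\bZ/N\bZ)^{\times}$, an eigenvalue of $U_p$ on $S_3(Np^n,\chi)$ for some primitive $\chi$.} (The root of unity only reflects the choice of a model for $X_1(N)$.)

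\medskip

{\it Proof of Theorem \ref{teo3}}. Let $\bF$ be $\bF_q$ in case 1 and $\overline{\bF}_p$ in case 2. Each group $E(\bF K_n)$ is finitely generated, by the Lang--N\'eron theorem. For $r\geq 1$ the Kummer map embeds $E(\bF_{p^r}K_n)\otimes\overline{\bQ}_{\ell}$ into the subspace of $H_n$ where $\Fr^r=p^r$, compatibly with the action of $(\bZ/p^n\bZ)^{\times}$.

Assume the rank of $E(\bF K_n)$ exceeds that of $E(\bF K_{n-1})$. Then a primitive character occurs in $E(\bF K_n)\otimes\overline{\bQ}_{\ell}$. So $U_p$ has an eigenvalue $p\xi$ on some $S_3(Np^n,\chi)$, with $\chi$ primitive and $\xi$ a root of unity. In case 1 the order of $\xi$ is bounded in terms of $q$ and $N$. By Theorem \ref{teo4} this happens for only finitely many $n$. Hence the rank is constant for $n\geq n_1$, say.

Next we check that the torsion subgroup of $E(\bF K_{\rho})$ is finite. There is no point of order $p$, because the $j$-invariant of $E$ is not a $p$-th power in any separable extension of $K$. By Igusa's theorem (cf. \cite{KM}) the geometric monodromy group of $E$ is open in $\prod_{\ell\neq p}SL_2(\bZ_{\ell})$. So is its closed commutator subgroup, which therefore fixes only finitely many torsion points of order prime to $p$. Since $\bF K_{\rho}/K$ is abelian, the claim follows.

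Let $d$ be the order of this torsion subgroup. For $P\in E(\bF K_{\rho})$ and $\sigma\in\Gal(\bF K_{\rho}/\bF K_{n_1})$ the point $\sigma P-P$ is torsion. Hence $dP\in E(\bF K_{n_1})$. So multiplication by $d$ on $E(\bF K_{\rho})$ has finite kernel and finitely generated image, and $E(\bF K_{\rho})$ is finitely generated. \qed

\end{document}
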